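\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,url}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\Np}{\mathcal N\mathfrak p}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\frob}{{\rm Frob}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Fluctuations in the Chebotarev density theorem\\ without the explicit formula}
\author{Claude}
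\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli and Jouve proved that the normalized error term in the Chebotarev density theorem has a limiting distribution, computed its mean, and bounded its variance in terms of discriminants, characters and multiplicities of zeros. We give a short proof of all parts of their theorem. The explicit formula is replaced by one application of Plancherel's theorem to the Laplace transform of the error term: the mean is the residue at the real point of the boundary line, and the variance is the sum of the squared moduli of the other residues on that line. The variance bounds then follow from Hadamard's factorization, with no need for the Riemann--von Mangoldt formula or for Odlyzko type bounds on conductors. Under Artin's conjecture our upper bound is linear, instead of quadratic, in the multiplicities of zeros.
\end{abstract}

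\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and approach}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $\pi(x;L/K,C)$ count the unramified prime ideals of $K$ of norm at most $x$ whose Frobenius class is $C$. The effective Chebotarev theorem of Lagarias and Odlyzko~\cite{LO} bounds
\[
\pi(x;L/K,C)-\frac{|C|}{|G|}{\rm Li}(x),\qquad {\rm Li}(x):=\int_2^x\frac{{\rm d}u}{\log u},
\]
for every $x$. The main theorem of Fiorilli and Jouve~\cite[Theorem 2.1]{FJ} describes this difference for \emph{most} $x$ on the logarithmic scale, and we give here a simpler proof of it. The general statement is Theorem~\ref{theorem main} below. The following special case shows what it is good for. (Implied constants are absolute unless we say otherwise.)

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{theorem hilbert}
Let $d\leq-4$ be a fundamental discriminant, and let $h(d)$ and $K_d$ be the class number and the Hilbert class field of $\Q(\sqrt d)$. Assume the Riemann Hypothesis for $\zeta_{K_d}$, and let $m_d\geq1$ bound the multiplicities of its zeros with $0<\Im(s)\leq h(d)(\log|d|)^3$. Then
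\[
E_d(y):=y\ee^{-y/2}\Big(\pi(\ee^y;K_d/\Q,\{{\rm id}\})-\frac{{\rm Li}(\ee^y)}{2h(d)}\Big)
\]
has a limiting distribution, with mean $\asymp-1$ and with variance $\sigma_d^2$ satisfying
\[
\frac{\log|d|}{h(d)}\ll\sigma_d^2\ll\frac{m_d\log|d|}{h(d)}.
\]
The set $\{y>0:E_d(y)<0\}$ has lower density at least $1-O(m_d|d|^{-\frac12}\log|d|\log\log|d|)$.
\end{theorem}

Limiting distributions of this kind were first studied by Wintner~\cite{Wi} for the prime number theorem, then by Rubinstein--Sarnak~\cite{RS} for arithmetic progressions and by Ng~\cite{Ng} for Frobenius elements. Akbary--Ng--Shahabi~\cite{ANS} gave a general existence criterion, and Fiorilli~\cite{Fi} and Devin~\cite{Dev} showed how to dispense with the Riemann Hypothesis. The proof in~\cite{FJ} builds on these works, and recent papers such as~\cite{Ha} still take the same route. One starts from a truncated explicit formula and bounds its tail in mean square by a double sum over zeros. The zeros to the left of the extremal line, the squares of primes, and the moments of the limiting measure each need a further argument. To estimate the variance, \cite{FJ} also uses the Riemann--von Mangoldt formula and Odlyzko type lower bounds for discriminants and conductors.

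Our proof uses none of these steps. We never invert the Laplace transform of the error term. Instead we take its $L^2$ norm on a vertical line at distance $x$ from the extremal line, multiply by $\sqrt x$, and let $x\to0$. Only the poles \emph{on} the extremal line survive, so the other zeros disappear by themselves. The squares of primes merely supply one more pole, at $s=\frac12$. For the variance, the two upper bounds come from a single lemma, and the lower bounds come from evaluating Hadamard's formula at two real points.

Using Plancherel's theorem to study mean squares of error terms is an old idea; see Beurling~\cite{Be} or~\cite[\S12.5]{Ti}. We do not know of an earlier use of it for the present problem. The passage from mean square approximation to a limiting distribution is classical (see~\cite{JW} and~\cite[\S2]{ANS}). We keep three short algebraic arguments of~\cite{FJ}, with full proofs: Deuring's reduction to cyclic subgroups~\cite{Deu}, the comparison of conductors with the root discriminant (which goes back to~\cite{MM}), and a splitting of characters according to their degree. The results of~\cite{FJ} on least primes and on other families of fields are not discussed here.

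The main theorem is stated in \S\ref{section results}. In \S\ref{section distribution} we construct the limiting distribution, together with its mean and variance. In \S\ref{section variance} we estimate the variance, and in \S\ref{section hilbert} we deduce Theorem~\ref{theorem hilbert}.

\subsection{Statement of assumptions}

The first two parts of Theorem~\ref{theorem main} are unconditional. In the others $L/\Q$ is Galois with group $G^+$, and we refer to the following hypotheses on the Artin $L$-functions $L(s,L/\Q,\chi)$, where $\chi$ runs over the set $\Irr(G^+)$ of irreducible characters.

\begin{enumerate}
\item[\textbf{(AC)}] These functions are entire for $\chi\neq1$.
\item[\textbf{(GRH)}] Their nontrivial zeros have real part $\frac12$.
\item[\textbf{(DZ)}] No two of them have a nonreal zero in common.
\end{enumerate}

Instead of DZ, \cite{FJ} assumes a hypothesis LI, which requires in particular that the multiset of positive ordinates of the zeros with $\Re(s)\geq\frac12$ be linearly independent over $\Q$. Under GRH this implies DZ. Indeed, a common zero in the upper half-plane is excluded directly, and one in the lower half-plane is excluded by passing to the conjugate characters.

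\section{Statement of results}\label{section results}

We mostly follow the notation of~\cite{FJ}. For class functions on $G=\Gal(L/K)$ put
\[
\langle t_1,t_2\rangle:=\frac1{|G|}\sum_{g\in G}t_1(g)\overline{t_2(g)},\qquad
\norm t_1:=\langle|t|,1\rangle,\qquad \norm t_2^2:=\langle t,t\rangle,\qquad \widehat t(\chi):=\langle\chi,t\rangle,
\]
and let $r(g):=\#\{h\in G:h^2=g\}$. We write $d_L$ for the absolute value of the discriminant of $L$, and set $\rd_L:=d_L^{1/[L:\Q]}$ and $D_L:=\log(d_L+2)$. When $L/\Q$ is Galois, we let $t^+:={\rm Ind}_G^{G^+}t$ and
\[
S(t):=\sum_{\chi\in\Irr(G^+)}\chi(1)|\widehat{t^+}(\chi)|^2,\qquad
T_L:=\log(\rd_L+2)\sum_{\chi\in\Irr(G^+)}\chi(1).
\]

If $L/\Q$ is Galois and AC holds, let $\beta=\beta_L^t$ be the supremum of the real parts of the zeros of the functions $L(s,L/\Q,\chi)$ with $\chi\in\supp(\widehat{t^+})$. Otherwise let it be the corresponding supremum for $\zeta_L$. If $t\equiv0$, or if the supremum is over the empty set, take $\beta=\frac12$. The normalized error term is
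\[
E(y)=E(y;L/K,t):=y\ee^{-\beta y}\Big(\sum_{\substack{\p\text{ unram.}\\ \Np\leq\ee^y}}t(\frob_\p)-\langle t,1\rangle{\rm Li}(\ee^y)\Big).
\]
We extend the logarithmic derivative of Artin $L$-functions to class functions by linearity, and remove its pole at $s=1$:
\[
Z(s,t):=\sum_{\chi\in\Irr(G)}\langle t,\chi\rangle\frac{L'}{L}(s,L/K,\chi)+\frac{\langle t,1\rangle}{s-1},
\qquad n(\rho,t):=\mathop{\rm Res}_{s=\rho}Z(s,t).
\]
For $\rho\neq1$, the number $n(\rho,t)$ is the one denoted $\ord_{s=\rho}L(s,L/K,t)$ in~\cite{FJ}.

A probability measure $\nu$ on $\CC$ is the \emph{limiting distribution} of $E$ if $\frac1Y\int_0^Yf(E(y))\dd y\to\int f\dd\nu$ as $Y\to\infty$, for all bounded continuous $f$. Its mean is $\mu=\int z\dd\nu$ and its variance is $\sigma^2=\int|z-\mu|^2\dd\nu$.

\begin{theorem}\label{theorem main}
Let $L/K$ be a Galois extension of number fields with group $G$, and let $t\colon G\to\CC$ be a class function.
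\begin{enumerate}
\item The function $E(y;L/K,t)$ has a limiting distribution, with mean and variance
\begin{equation}\label{eq mean variance}
\mu=-\langle t,r\rangle\delta_{\beta=\frac12}-\frac{n(\beta,t)}\beta,\qquad
\sigma^2=\sum_{\gamma\in\R\setminus\{0\}}\frac{|n(\beta+i\gamma,t)|^2}{\beta^2+\gamma^2}.
\end{equation}
For $V>0$, the set $\{y>0:|E(y)-\mu|\geq V\}$ has upper density at most $\sigma^2/V^2$.

\item Let $M_L\geq1$ bound the multiplicities of the zeros $\beta+i\gamma$ of $\zeta_L$ with $0<|\gamma|<D_L(\log D_L)^2$. Then
\[
\sigma^2\ll\norm t_1^2\,D_L\min(M_L,D_L).
\]

\item Assume that $L/\Q$ is Galois and that AC holds. Let $m_L\geq1$ bound the multiplicities of the zeros $\beta+i\gamma$ of $\prod_{\chi\in\supp(\widehat{t^+})}L(s,L/\Q,\chi)$ with $0<|\gamma|<T_L(\log T_L)^2$. Then
\[
\sigma^2\ll m_L\log(\rd_L+2)S(t).
\]

\item Assume moreover GRH, and either DZ or $\widehat{t^+}\geq0$. Then $\sigma^2\gg S(t)$. Suppose in addition that $t^+\not\equiv0$, that $0<\eta<1$, and that $|\chi(g)|\leq(1-\eta)\chi(1)$ for all $g\neq1$ in $G^+$ and all $\chi\in\Irr(G^+)$ of degree at least
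\[
N:=\norm{t^+}_2\norm{t^+}_1^{-1}(2\#\Irr(G^+))^{-\frac12}.
\]
Then $\sigma^2\gg\eta\log(\rd_L+2)S(t)$.

\item If $L/\Q$ is Galois and $t^+\not\equiv0$, then
\[
\frac{\norm{t^+}_2^3}{\norm{t^+}_1(\#\supp(\widehat{t^+}))^{\frac12}}\leq S(t)\leq|G^+|^{\frac12}\norm{t^+}_2^2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is slightly stronger than~\cite[Theorem 2.1]{FJ}. There, (3) has $m_L^2$ in place of $m_L$ and involves the zeros up to the larger height $(T_L\log T_L)^2$. Part (4) is stated there under LI, except for $t=|G|1_{\{{\rm id}\}}$; in that case $\widehat{t^+}(\chi)=\chi(1)\geq0$. The idea of replacing LI by the positivity of $\widehat{t^+}$ is used by de la Bret\`eche, Fiorilli and Jouve~\cite{BFJ}.
\end{remark}

\begin{remark}
We have corrected a few slips in the statement printed in the arXiv version of~\cite{FJ}. The norms $\norm t_1$ in (2) and $\norm{t^+}_2$ on the right of (5) appear there without squares. Homogeneity in $t$ forces the squares, and the proofs in~\cite[\S4.3]{FJ} give them. For complex $t$ the coefficient of ${\rm Li}$ must be $\langle t,1\rangle=\overline{\widehat t(1)}$. If $\beta=1$, the pole at $s=1$ has already been subtracted and does not contribute to $\mu$. Part (5) needs $t^+\not\equiv0$ to make sense. Finally, $M_L$ and $m_L$ must be taken to be $1$ when the relevant range contains no zero, as happens for $L=\Q$.
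\end{remark}

\section{Distribution of Frobenius elements \emph{via} Laplace transforms}\label{section distribution}

\subsection{Artin $L$-functions of class functions}

We recall the standard facts that we need; see~\cite[Chap.~2]{MM} and~\cite[Theorem 5.6 and \S5.13]{IK}. Artin $L$-functions are meromorphic and invariant under induction, and $\zeta_L(s)=\prod_{\chi\in\Irr(G)}L(s,L/K,\chi)^{\chi(1)}$. In $\Re(s)\geq1$, the function $L(s,L/K,\chi)$ has no zero or pole other than a pole of order $\langle\chi,1\rangle$ at $s=1$. Hence $Z(s,t)$ is linear in $t$, is invariant under induction, has only simple poles, and has none in $\Re(s)\geq1$.

For a character $\chi$ of $G$, irreducible or not, let $\mathfrak f(\chi)$ be its Artin conductor and put
\[
A(\chi):=d_K^{\chi(1)}\mathcal N\mathfrak f(\chi),\qquad q=q(\chi):=[K:\Q]\chi(1),\qquad \ell(\chi):=\log A(\chi)+q(\chi).
\]
Call $\chi$ \emph{holomorphic} if $L(s,L/K,\chi)$ has no pole outside $s=1$. Characters of degree one are holomorphic by class field theory. So is the regular character $\chi_{\rm reg}$, whose $L$-function is $\zeta_L$. It satisfies $A(\chi_{\rm reg})=d_L$, and therefore $\ell(\chi_{\rm reg})\asymp D_L$ by Minkowski's bound $[L:\Q]\ll D_L$.

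If $\chi$ is holomorphic, then for suitable $\kappa_j\in\{0,1\}$ the function
\[
\Lambda(s):=(s(s-1))^{\langle\chi,1\rangle}A(\chi)^{\frac s2}\pi^{-\frac{qs}2}\prod_{j=1}^q\Gamma\Big(\frac{s+\kappa_j}2\Big)\cdot L(s,L/K,\chi)
\]
is entire. Its zeros $\rho$, counted with multiplicity, are the nontrivial zeros. They lie in $0<\Re(s)<1$ and are symmetric about the critical line, and Hadamard's factorization reads
\begin{equation}\label{eq hadamard}
\frac{\Lambda'}{\Lambda}(s)=B_\chi+\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big),\qquad \Re(B_\chi)=-\sum_\rho\Re\frac1\rho.
\end{equation}
The next lemma records its usual consequences.

\begin{lemma}\label{lemma hadamard}
Let $\chi$ be holomorphic, and write $\tau=\Im(s)$. Then
\begin{align}
\sum_\rho\Re\frac1{s-\rho}&=\frac12\log A(\chi)+\frac q2\log|s|+O(q)&&(\Re(s)\geq\tfrac32),\label{eq poisson}\\
\sum_{|\Im(\rho)-\tau|\leq1}1&\ll\ell(\chi)\log(|\tau|+2)&&(\tau\in\R),\label{eq count}\\
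Z(s,\chi)&=\sum_{|\Im(\rho)-\tau|\leq1}\frac1{s-\rho}+O_\chi(\log(|\tau|+2))&&(\Re(s)\geq\tfrac12).\label{eq local}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{eq poisson}, take real parts in~\eqref{eq hadamard}, and use Stirling's formula and the bound $L'/L\ll q$ given by the Euler product. At $s=2+i\tau$ every term on the left of~\eqref{eq poisson} is positive, and those with $|\Im(\rho)-\tau|\leq1$ are at least $\frac15$. This gives~\eqref{eq count}, which makes~\eqref{eq local} trivial for $\Re(s)\geq2$. For $\frac12\leq\Re(s)\leq2$, subtract~\eqref{eq hadamard} at $2+i\tau$ from~\eqref{eq hadamard} at $s$. A zero with $|\Im(\rho)-\tau|>1$ contributes $O(|\Im(\rho)-\tau|^{-2})$, and any other zero contributes $(s-\rho)^{-1}+O(1)$. Now~\eqref{eq local} follows from~\eqref{eq count} and Stirling's formula.
\end{proof}

Deuring's reduction extends this to all class functions, with no assumption of holomorphy.

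\begin{lemma}\label{lemma deuring}
Let $t$ be a class function on $G$. For $\rho\neq1$ with $\Re(\rho)>0$ we have
\begin{equation}\label{eq order}
|n(\rho,t)|\leq\norm t_1\,\ord_{s=\rho}\zeta_L(s).
\end{equation}
For $\Re(s)\geq\frac12$ and $\tau=\Im(s)$, summing over the distinct nontrivial zeros of $\zeta_L$, we have
\begin{equation}\label{eq local t}
Z(s,t)=\sum_{|\Im(\rho)-\tau|\leq1}\frac{n(\rho,t)}{s-\rho}+O_{L,t}(\log(|\tau|+2)).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
t=\frac1{|G|}\sum_{g\in G}t(g)\sum_{\psi\in\Irr(\langle g\rangle)}\overline{\psi(g)}\,{\rm Ind}_{\langle g\rangle}^G\psi.
\]
Indeed, by Frobenius reciprocity the inner sum has scalar product $\overline{\chi(g)}$ with each $\chi\in\Irr(G)$. Every $\psi$ has degree one and is thus holomorphic, and for each $g$ we have $\prod_\psi L(s,L/L^{\langle g\rangle},\psi)=\zeta_L(s)$. So the numbers $n(\rho,\psi)$ are nonnegative and add up to $\ord_{s=\rho}\zeta_L(s)$. By linearity this gives~\eqref{eq order}, and~\eqref{eq local} gives~\eqref{eq local t}.
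\end{proof}

All we shall use about $\beta$ is that
\begin{equation}\label{eq beta}
\tfrac12\leq\beta\leq1,\qquad n(\rho,t)=0\quad\text{whenever }\Re(\rho)>\beta.
\end{equation}
The first property holds because nontrivial zeros exist, by~\eqref{eq poisson}, and are symmetric about the critical line. The second follows from $n(\rho,t)=n(\rho,t^+)$ in the first case of the definition of $\beta$, and from~\eqref{eq order} in the other.

\subsection{Boundary poles and limiting distributions}

The following proposition takes the place of the explicit formula.

\begin{proposition}\label{proposition tauberian}
Let $F\colon[0,\infty)\to\CC$ be measurable, with $|F(y)|\leq C\ee^{Cy}$ for some $C$. Suppose that $\Phi(z):=\int_0^\infty F(y)\ee^{-zy}\dd y$ continues meromorphically to a neighborhood of the half-plane $\Re(z)\geq0$, and that its poles in this half-plane are simple and lie on the imaginary axis. Suppose also that
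\begin{equation}\label{eq hypothesis}
\int_k^{k+1}|\Phi(x+i\tau)|^2\dd\tau\leq\Big(1+\frac1x\Big)b_k\quad(x>0,\ k\in\Z),\qquad\text{where }\sum_{k\in\Z}b_k<\infty.
\end{equation}
For $\gamma\in\R$ let $c_\gamma$ be the residue of $\Phi$ at $i\gamma$. Then $\int_0^Y|F|^2\ll_FY$ for $Y\geq1$, and every measurable function $\widetilde F$ with $\widetilde F(y)-F(y)\to0$ as $y\to\infty$ has a limiting distribution, with mean $c_0$ and variance $\sum_{\gamma\neq0}|c_\gamma|^2<\infty$.
\end{proposition}

\begin{proof}
The Paley--Wiener theorem~\cite[Theorem 19.2]{Ru} says that a holomorphic function on $\Re(z)>x_0$ whose $L^2$ norms on vertical lines are bounded is the Laplace transform of a function in $\ee^{x_0y}L^2(0,\infty)$. By~\eqref{eq hypothesis} it applies to $\Phi$ for every $x_0>0$. By uniqueness of Laplace transforms, $F(y)\ee^{-xy}$ is therefore square integrable for every $x>0$, with Fourier transform $\tau\mapsto\Phi(x+i\tau)$.

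Let $T>0$ be such that $\pm iT$ are not poles. The trigonometric polynomial
\[
F_T(y):=\sum_{|\gamma|<T}c_\gamma\ee^{i\gamma y}\qquad\text{has Laplace transform}\qquad\Phi_T(z):=\sum_{|\gamma|<T}\frac{c_\gamma}{z-i\gamma}.
\]
For $Y\geq1$ and $x=1/Y$, Plancherel's theorem gives
\[
\frac1Y\int_0^Y|F-F_T|^2\dd y\leq\ee^2x\int_0^\infty|F-F_T|^2\ee^{-2xy}\dd y=\frac{\ee^2x}{2\pi}\int_\R|(\Phi-\Phi_T)(x+i\tau)|^2\dd\tau.
\]
Now $\Phi-\Phi_T$ has no pole on the rectangle $0\leq x\leq1$, $|\tau|\leq T$, so it is bounded there. Also $\int_{|\tau|>T}|\Phi_T(x+i\tau)|^2\dd\tau$ is bounded independently of $x$. By~\eqref{eq hypothesis}, the last integral in the display is thus at most $O_{F,T}(1)+2(1+x^{-1})\sum_{|k|\geq T-1}b_k$. Writing $\norm f_{B^2}^2:=\limsup_{Y\to\infty}\frac1Y\int_0^Y|f|^2$, we obtain
\begin{equation}\label{eq approximation}
\norm{F-F_T}_{B^2}^2\leq\frac{\ee^2}\pi\sum_{|k|\geq T-1}b_k\longrightarrow0\qquad(T\to\infty).
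\end{equation}
In particular $\norm F_{B^2}<\infty$, which is the first claim, and $\norm{F_T}_{B^2}$ is bounded in $T$.

Let $\mathcal G$ be the subgroup of $\R$ generated by the $\gamma$ with $c_\gamma\neq0$, with the discrete topology. Let $\omega$ be a random character of $\mathcal G$, distributed according to the Haar probability measure of the compact dual group, and put $X_T:=\sum_{|\gamma|<T}c_\gamma\omega(\gamma)$. For $\lambda\in\mathcal G$, both $\E[\omega(\lambda)]$ and $\lim_{Y\to\infty}\frac1Y\int_0^Y\ee^{i\lambda y}\dd y$ equal $\delta_{\lambda=0}$. Hence
\begin{equation}\label{eq polynomial}
\lim_{Y\to\infty}\frac1Y\int_0^Yf(F_T(y))\dd y=\E[f(X_T)]
\end{equation}
whenever $f$ is a polynomial in $z$ and $\overline z$. Since $F_T$ and $X_T$ are bounded, Weierstrass' theorem extends this to all continuous $f$. The $\omega(\gamma)$ are orthonormal, so the choice $f(z)=|z|^2$ shows that $\sum|c_\gamma|^2<\infty$. Thus $X_T$ converges in $L^2$ to a random variable $X$ with mean $c_0$ and variance $\sum_{\gamma\neq0}|c_\gamma|^2$. If $f$ is bounded and $1$-Lipschitz, then by~\eqref{eq polynomial},
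\[
\limsup_{Y\to\infty}\Big|\frac1Y\int_0^Yf(\widetilde F(y))\dd y-\E[f(X)]\Big|\leq\norm{F-F_T}_{B^2}+\E|X-X_T|.
\]
The right hand side tends to $0$ as $T\to\infty$, by~\eqref{eq approximation}. Bounded Lipschitz functions suffice to test weak convergence~\cite[Theorem 2.1 and its proof]{Bi}, so the law of $X$ is the limiting distribution of $\widetilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}(1)]
In this proof implied constants may depend on $L/K$ and $t$. We apply Proposition~\ref{proposition tauberian} to
\[
F(y):=\ee^{-\beta y}\Big(\sum_{\substack{\p\text{ unram.}\\ \Np\leq\ee^y}}t(\frob_\p)\log\Np-\langle t,1\rangle(\ee^y-1)\Big).
\]
Put $t_2(g):=t(g^2)$, so that $\langle t_2,1\rangle=\langle t,r\rangle$. For $\Re(s)>1$ the Euler product gives
\[
\frac{\langle t,1\rangle}{s-1}-Z(s,t)=\sum_\p\sum_{j\geq1}\frac{t(\frob_\p^j)\log\Np}{(\Np)^{js}},
\]
with the usual average over inertia at ramified primes. Subtracting the same formula for $t_2$ at $2s$ removes the unramified terms with $j$ even. Hence, integrating $F$ term by term,
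\begin{align}
s\,\Phi(s-\beta)&=\sum_{\p\text{ unram.}}\frac{t(\frob_\p)\log\Np}{(\Np)^s}-\frac{\langle t,1\rangle}{s-1}\notag\\
&=-Z(s,t)+Z(2s,t_2)-\frac{\langle t,r\rangle}{2s-1}+R(s).\label{eq laplace}
\end{align}
Here $R(s)$ collects the ramified primes and the odd $j\geq3$. It is a Dirichlet series which converges absolutely for $\Re(s)>\frac13$.

Formula~\eqref{eq laplace} continues $\Phi(s-\beta)$ to $\Re(s)>\frac13$. The term $Z(2s,t_2)$ has no pole in $\Re(s)\geq\frac12$. So by~\eqref{eq beta} the poles of $\Phi$ are as the proposition requires, and
\begin{equation}\label{eq residues}
c_0=-\frac{n(\beta,t)}\beta-\langle t,r\rangle\delta_{\beta=\frac12},\qquad c_\gamma=-\frac{n(\beta+i\gamma,t)}{\beta+i\gamma}\quad(\gamma\neq0).
\end{equation}

To check~\eqref{eq hypothesis}, let $s=\beta+x+i\tau$ with $x>0$ and $k\leq\tau\leq k+1$. By Lemma~\ref{lemma deuring} for $t$ and $t_2$, together with~\eqref{eq beta},
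\[
(|k|+1)\,|\Phi(x+i\tau)|\ll\log(|k|+2)+\sum_{v\in\mathcal P_k}\frac1{|s-v|}.
\]
Here, with $\rho$ running over the nontrivial zeros of $\zeta_L$ with multiplicity, $\mathcal P_k$ is the multiset
\[
\{\tfrac12\}\cup\{\rho:\Re(\rho)\leq\beta,\ |\Im(\rho)-k|\leq2\}\cup\{\rho/2:|\Im(\rho)-2k|\leq3\}.
\]
It has $O(\log(|k|+2))$ elements by~\eqref{eq count}. Each of them has real part at most $\beta$, so $\int_\R|s-v|^{-2}\dd\tau\leq\pi/x$. By the triangle inequality in $L^2$, \eqref{eq hypothesis} holds with $b_k\ll(\log(|k|+2))^2/(|k|+1)^2$.

It remains to compare $E$ with $F$. For $y\geq1$, summation by parts gives
\[
E(y)-F(y)=y\ee^{-\beta y}\Big(\int_1^yF(u)\frac{\ee^{\beta u}}{u^2}\dd u+O(1)\Big).
\]
Since $\int_0^y|F|^2\ll y$, the Cauchy--Schwarz inequality shows that the integral is $\ll y^{\frac12}\ee^{\beta y}y^{-2}$. Thus $E(y)-F(y)\ll y^{-\frac12}$, and we may take $\widetilde F=E$. Then~\eqref{eq mean variance} follows from~\eqref{eq residues}. Finally, the set $\{z:|z-\mu|\geq V\}$ is closed, so the upper density of its preimage under $E$ is at most its limiting measure. By Chebyshev's inequality this is at most $\sigma^2/V^2$.
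\end{proof}

\section{Artin conductors and the variance}\label{section variance}

\subsection{Link with the root discriminant}

The following is essentially~\cite[Lemma 4.2]{FJ}.

\begin{lemma}\label{lemma conductor}
Let $L/\Q$ be Galois and let $\chi$ be a character of $G^+$. Then $\ell(\chi)\ll\chi(1)\log(\rd_L+2)$. If $0<\eta<1$ and $|\chi(g)|\leq(1-\eta)\chi(1)$ for all $g\neq1$, then $\ell(\chi)\gg\eta\chi(1)\log(\rd_L+2)$.
\end{lemma}

\begin{proof}
Let $G_{p,i}$ be the ramification groups at a chosen prime above $p$. By the definition of the conductor~\cite[Chap.~VI]{Se},
\[
\log A(\chi)=\sum_p\frac{\log p}{|G_{p,0}|}\sum_{i\geq0}\sum_{g\in G_{p,i}}(\chi(1)-\chi(g))=\sum_{g\neq1}u(g)\big(\chi(1)-\Re\chi(g)\big),
\]
with weights $u(g)\geq0$ that do not depend on $\chi$. Taking $\chi=\chi_{\rm reg}$ shows that $\sum_{g\neq1}u(g)=\log\rd_L$. So $\log A(\chi)\leq2\chi(1)\log\rd_L$ always, and $\log A(\chi)\geq\eta\chi(1)\log\rd_L$ under the extra assumption. It remains to add $q(\chi)=\chi(1)$.
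\end{proof}

\subsection{Sums over zeros}

We need one lemma for the upper bounds and one for the lower bounds.

\begin{lemma}\label{lemma upper}
Let $Q\geq1$ and $W\geq0$. Suppose that $m,w\colon\R\setminus\{0\}\to[0,\infty)$ satisfy, for all $\gamma\neq0$ and $\tau\in\R$,
\[
|n(\beta+i\gamma,t)|^2\leq m(\gamma)w(\gamma),\quad m(\gamma)\ll Q\log(|\gamma|+2),\quad\sum_{|\gamma-\tau|\leq1}w(\gamma)\ll W\log(|\tau|+2).
\]
Let $T\gg Q(\log Q)^2$, and let $M\geq1$ bound $m(\gamma)$ for $0<|\gamma|<T$. Then $\sigma^2\ll W\min(M,Q)$.
\end{lemma}

\begin{proof}
Cut the sum in~\eqref{eq mean variance} into unit intervals. For $U\geq0$, the terms with $|\gamma|\geq U$ contribute
\[
\ll WQ\sum_{k\geq\lfloor U\rfloor}\frac{(\log(k+2))^2}{(k+1)^2}\ll WQ\,\frac{(\log(U+2))^2}{U+1}.
\]
Taking $U=0$ gives $\sigma^2\ll WQ$. For $U=T$ the bound is $\ll W$, while the terms with $|\gamma|<T$ contribute at most $M\sum_\gamma w(\gamma)/(\frac14+\gamma^2)\ll MW$.
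\end{proof}

\begin{lemma}\label{lemma lower}
If $\chi$ is holomorphic and its nontrivial zeros have real part $\frac12$, then
\[
\sum_{\gamma\neq0}\frac{n(\frac12+i\gamma,\chi)}{\frac14+\gamma^2}\gg\ell(\chi).
\]
\end{lemma}

\begin{proof}
Let $a\geq1$. Multiply~\eqref{eq poisson} at $s=\frac12+a$ by $a$, and subtract~\eqref{eq poisson} at $s=\frac32$. This gives
\[
\sum_{\gamma\in\R}n(\tfrac12+i\gamma,\chi)\Big(\frac{a^2}{a^2+\gamma^2}-\frac1{1+\gamma^2}\Big)=\frac{a-1}2\log A(\chi)+\frac{qa}2\big(\log a+O(1)\big).
\]
If $a$ is a large enough absolute constant, the right hand side is at least $\ell(\chi)$. The weight on the left vanishes at $\gamma=0$, and is at most $a^2/(\frac14+\gamma^2)$ elsewhere.
\end{proof}

The degree $q$ comes here from the gamma factor. This is why we never need a lower bound for $A(\chi)$ in terms of $\chi(1)$.

\subsection{Proof of Theorem~\ref{theorem main}}

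Part (1) was proved in \S\ref{section distribution}.

\begin{proof}[Proof of (2)]
Take $m(\gamma)=\ord_{s=\beta+i\gamma}\zeta_L(s)$ and $w=\norm t_1^2\,m$. By~\eqref{eq order}, and by~\eqref{eq count} for $\chi_{\rm reg}$, Lemma~\ref{lemma upper} applies with $Q=D_L$ and $W=\norm t_1^2D_L$.
\end{proof}

From now on $L/\Q$ is Galois, $\chi$ runs over $\supp(\widehat{t^+})$, and $\alpha_\chi:=\langle t^+,\chi\rangle=\overline{\widehat{t^+}(\chi)}$. Parseval's identity and the triangle inequality give
\begin{equation}\label{eq alpha}
\sum_\chi|\alpha_\chi|^2=\norm{t^+}_2^2,\qquad|\alpha_\chi|\leq\chi(1)\norm{t^+}_1.
\end{equation}
Under AC the numbers $n_\chi(\gamma):=n(\beta+i\gamma,\chi)$ are nonnegative integers, and by invariance under induction,
\begin{equation}\label{eq induction}
n(\beta+i\gamma,t)=\sum_\chi\alpha_\chi n_\chi(\gamma).
\end{equation}

\begin{proof}[Proof of (3)]
Take $m=\sum_\chi n_\chi$ and $w=\sum_\chi|\alpha_\chi|^2n_\chi$. The Cauchy--Schwarz inequality in~\eqref{eq induction} gives $|n(\beta+i\gamma,t)|^2\leq m(\gamma)w(\gamma)$. By~\eqref{eq count} and Lemma~\ref{lemma conductor}, Lemma~\ref{lemma upper} applies with $Q=T_L$ and $W=\log(\rd_L+2)S(t)$.
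\end{proof}

\begin{proof}[Proof of (4)]
Now $\beta=\frac12$. For $\gamma\neq0$, the sum~\eqref{eq induction} has at most one nonzero term under DZ, and has only nonnegative terms if $\widehat{t^+}\geq0$. In both cases $|n(\frac12+i\gamma,t)|^2\geq\sum_\chi|\alpha_\chi|^2n_\chi(\gamma)$. By~\eqref{eq mean variance} and Lemma~\ref{lemma lower},
\begin{equation}\label{eq lower}
\sigma^2\gg\sum_\chi|\alpha_\chi|^2\ell(\chi)\geq S(t).
\end{equation}
For the second bound, \eqref{eq alpha} gives $\sum_{\chi(1)<N}|\alpha_\chi|^2\leq N^2\norm{t^+}_1^2\#\Irr(G^+)=\frac12\norm{t^+}_2^2$. Therefore
\[
\sum_{\chi(1)<N}\chi(1)|\alpha_\chi|^2\leq\frac N2\norm{t^+}_2^2\leq\sum_{\chi(1)\geq N}\chi(1)|\alpha_\chi|^2,
\]
so the characters of degree at least $N$ account for at least half of $S(t)$. We keep only these characters in~\eqref{eq lower} and apply the lower bound of Lemma~\ref{lemma conductor}.
\end{proof}

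\begin{proof}[Proof of (5)]
The upper bound follows from $\chi(1)\leq|G^+|^{\frac12}$. For the lower bound, H\"older's inequality and~\eqref{eq alpha} give
\[
\norm{t^+}_2^3\,(\#\supp(\widehat{t^+}))^{-\frac12}\leq\sum_\chi|\alpha_\chi|^3\leq\norm{t^+}_1S(t).\qedhere
\]
\end{proof}

\section{Hilbert class fields: proof of Theorem~\ref{theorem hilbert}}\label{section hilbert}

Write $L=K_d$ and $h=h(d)$. The extension $L/\Q$ is Galois of degree $2h$, and $d_L=|d|^h$ because $L/\Q(\sqrt d)$ is unramified. Since $\zeta_L/\zeta_{\Q(\sqrt d)}$ is entire, the Riemann Hypothesis for $\zeta_L$ implies it for $\zeta_{\Q(\sqrt d)}$. As in~\cite{FJ}, we quote two consequences of these hypotheses, from Littlewood~\cite{Li} and from~\cite[Proposition 5.34]{IK} respectively:
\begin{equation}\label{eq quoted}
\frac{\sqrt{|d|}}{\log\log|d|}\ll h\ll\sqrt{|d|}\log\log|d|,\qquad\ord_{s=\frac12}\zeta_L(s)\ll\frac{\log(3d_L)}{\log\log(3d_L)}.
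\end{equation}
In particular $D_L\asymp h\log|d|$, $\log D_L\asymp\log|d|$ and $\ord_{s=\frac12}\zeta_L(s)\ll h$.

\begin{proof}[Proof of Theorem~\ref{theorem hilbert}]
Apply Theorem~\ref{theorem main} with $K=\Q$ and $t=1_{\{{\rm id}\}}=\chi_{\rm reg}/(2h)$. Then $\beta=\frac12$, $E=E_d$ and
\[
\mu=-\frac{r({\rm id})}{2h}-\frac1h\ord_{s=\frac12}\zeta_L(s).
\]
Complex conjugation is an involution lying outside the class group $\Gal(L/\Q(\sqrt d))$. It acts on this group by inversion, because $\mathfrak a\overline{\mathfrak a}$ is principal for every ideal $\mathfrak a$. So all $h$ elements of its coset are involutions, and $h\leq r({\rm id})\leq2h$. Hence $\frac12\leq-\mu\ll1$.

By~\eqref{eq mean variance} and Lemma~\ref{lemma lower} for $\chi_{\rm reg}$, we have $\sigma_d^2\gg h^{-2}D_L\asymp h^{-1}\log|d|$. For the upper bound, apply Lemma~\ref{lemma upper} as in the proof of (2), now with $T=h(\log|d|)^3\asymp D_L(\log D_L)^2$ and $M=m_d$. (The zeros of $\zeta_L$ are symmetric about the real axis.) This gives $\sigma_d^2\ll m_dh^{-1}\log|d|$. Finally, $E_d(y)\geq0$ implies $|E_d(y)-\mu|\geq\frac12$, so such $y$ have upper density at most $4\sigma_d^2$. The last claim follows from the lower bound for $h$ in~\eqref{eq quoted}.
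\end{proof}

\begin{thebibliography}{ANS}

\bibitem[ANS]{ANS} A. Akbary, N. Ng and M. Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory.} Q. J. Math. \textbf{65} (2014), no. 3, 743--780.

\bibitem[Be]{Be} A. Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es. I.} Acta Math. \textbf{68} (1937), 255--291.

\bibitem[Bi]{Bi} P. Billingsley, Convergence of probability measures. Second edition. Wiley, New York, 1999.

\bibitem[BFJ]{BFJ} R. de la Bret\`eche, D. Fiorilli and F. Jouve, \emph{Moments in the Chebotarev density theorem: general class functions.} Algebra Number Theory \textbf{19} (2025), no. 3; \url{arXiv:2301.12899}.

\bibitem[Deu]{Deu} M. Deuring, \emph{\"Uber den Tschebotareffschen Dichtigkeitssatz.} Math. Ann. \textbf{110} (1935), 414--415.

\bibitem[Dev]{Dev} L. Devin, \emph{Chebyshev's bias for analytic $L$-functions.} Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020); \url{arXiv:1706.06394}.

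\bibitem[Fi]{Fi} D. Fiorilli, \emph{Elliptic curves of unbounded rank and Chebyshev's bias.} Int. Math. Res. Not. IMRN 2014, no. 18, 4997--5024.

\bibitem[FJ]{FJ} D. Fiorilli and F. Jouve, \emph{Distribution of Frobenius elements in families of Galois extensions.} \url{arXiv:2001.05428}.

\bibitem[Ha]{Ha} M. Hayani, \emph{On the role of higher roots in prime ideal races.} \url{arXiv:2607.23150}.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, Analytic number theory. Amer. Math. Soc. Colloq. Publ., 53. Providence, RI, 2004.

\bibitem[JW]{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function.} Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem[LO]{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem.} Algebraic number fields (Durham, 1975), 409--464. Academic Press, London, 1977.

\bibitem[Li]{Li} J. E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$.} Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

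\bibitem[MM]{MM} M. R. Murty and V. K. Murty, Non-vanishing of $L$-functions and applications. Progress in Mathematics, 157. Birkh\"auser, Basel, 1997.

\bibitem[Ng]{Ng} N. Ng, \emph{Limiting distributions and zeros of Artin $L$-functions.} Ph.D. thesis, University of British Columbia, 2000.

\bibitem[RS]{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias.} Experiment. Math. \textbf{3} (1994), no. 3, 173--197.

\bibitem[Ru]{Ru} W. Rudin, Real and complex analysis. Third edition. McGraw-Hill, New York, 1987.

\bibitem[Se]{Se} J.-P. Serre, Corps locaux. Deuxi\`eme \'edition. Hermann, Paris, 1968.

\bibitem[Ti]{Ti} E. C. Titchmarsh, The theory of the Riemann zeta-function. Second edition, revised by D. R. Heath-Brown. Oxford University Press, 1986.

\bibitem[Wi]{Wi} A. Wintner, \emph{On the distribution function of the remainder term of the prime number theorem.} Amer. J. Math. \textbf{63} (1941), 233--248.

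\end{thebibliography}
\end{document}
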